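\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Str}{Str}
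\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Uniformization of fake projective spaces]{Variations of K3 type and the uniformization of fake projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp lower bounds for the Chern classes of a projective manifold that carries a variation of Hodge structure of K3 type with ample Hodge line bundle. We use them to determine the universal cover when the $\chi_y$-genus is that of $\PP^n$ up to sign. It follows that a compact K\"ahler manifold with the Betti numbers of $\PP^n$ is a ball quotient in each of the following cases:
(1) its fundamental group has an unbounded semisimple representation in ${\rm O}(m,2)$, ${\rm U}(m,1)$ or ${\rm Sp}(m,1)$ for some $m$;
(2) $n$ is even and it carries a non-unitary variation of rank at most $n+1$.
We also describe the equality case of Li's inequality $(-1)^nc_n\geq n+1$ for K\"ahler hyperbolic manifolds with an ample variation of K3 type.
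\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{2}\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

A compact complex surface with the Betti numbers of $\PP^2$ is either $\PP^2$ or a quotient of the ball $\BB^2$, by a theorem of Yau \cite{Yau}. The first example of the second kind is due to Mumford \cite{Mum}, and Prasad and Yeung \cite{PY} have constructed ball quotients with the Betti numbers of $\PP^4$. In higher dimensions the Betti numbers no longer determine the Chern numbers that enter Yau's criterion, and the uniformization of such manifolds is an open problem.

In this paper, we solve this problem in every dimension for manifolds whose fundamental group has an unbounded semisimple representation in one of the groups ${\rm O}(m,2)$, ${\rm U}(m,1)$, ${\rm Sp}(m,1)$. The integer $m$ is arbitrary, and the representation need not be discrete, faithful or rigid.

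Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n\geq2$, with tangent bundle $T$, cotangent bundle $\Omega$ and canonical class $K=c_1(\Omega)$. Chern classes are taken in rational cohomology, and classes of top degree are identified with numbers.

\subsection{Variations of K3 type and their polar classes}

\subsubsection{Variations of Hodge structure}
Following Simpson \cite{S2}, a {\em harmonic bundle} is a flat bundle $(V,\nabla)$ with a Hermitian metric and a decomposition
\begin{equation}\label{harmonic}
\nabla=D+\theta+\theta^*,\qquad D\theta=0,\qquad \theta\wedge\theta=0.
\end{equation}
Here $D$ is a unitary connection, and the {\em Higgs field} $\theta$ is a $(1,0)$-form with values in $\End V$. We give $V$ the holomorphic structure $D^{0,1}$, and we write $\theta_t$ for the value of $\theta$ on $t\in T$.

A polarized complex variation of Hodge structure, or simply a {\em variation}, is a harmonic bundle with an orthogonal $D$-parallel decomposition $V=\bigoplus_pV^p$ into {\em Hodge bundles}, such that $\theta(V^p)\subset V^{p-1}\otimes\Omega$. It is {\em non-unitary} if $\theta\neq0$.

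\begin{definition}[Variations of K3 type]\label{def-k3}
A variation $V=V^2\oplus V^1\oplus V^0$ is {\em of K3 type} if $V^2$ and $V^0$ are line bundles and $c_1(V^1)=0$. We then write
$$L:=V^2,\qquad W:=V^1,\qquad \ell:=c_1(L).$$
We call the variation {\em ample} if $L$ is ample.
\end{definition}

A polarized real variation of weight two with $h^{2,0}=1$ is of K3 type. This covers families of polarized K3 surfaces and hyperk\"ahler manifolds. If $U$ is a variation with Hodge numbers $(1,m)$, then $U\oplus U^\vee$, graded so that its Hodge numbers are $(1,2m,1)$, is also of K3 type.

\subsubsection{Polar classes}
Let $V$ be of K3 type. Since $V$ is flat, we have $c_1(V^0)=-\ell$ and
$$c(W)=c(W^\vee)=(1-\ell^2)^{-1}.$$

\begin{definition}[Polar classes]
The {\em polar classes} $\delta_j\in H^{2j}(X,\Q)$ and the {\em polar degrees} $d_j$ are defined by
\begin{equation}\label{polar}
\delta=\sum_{j=0}^n\delta_j:=\frac{c(\Omega\otimes L^{-1})}{c(W^\vee)}=(1-\ell^2)\,c(\Omega\otimes L^{-1}),
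\qquad d_j:=\delta_j\,\ell^{n-j}.
\end{equation}
\end{definition}

The polar degrees are integers. We have $\delta_0=1$ and $\delta_1=K-n\ell$.

\begin{example}\label{ex-models}
Let $\cD_n={\rm SO}_0(n,2)/({\rm SO}(n)\times{\rm SO}(2))$ be the bounded symmetric domain of type IV. Its compact dual is the $n$-dimensional quadric. Torsion-free cocompact lattices in ${\rm SU}(n,1)$ and ${\rm SO}_0(n,2)$ give manifolds with ample variations of K3 type. Their invariants are as follows.

\begin{table}[H]
\caption{The two locally symmetric models}
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
universal cover & $K$ & $c(\Omega\otimes L^{-1})$ & $\delta$ & $c_n(\Omega)/\ell^n$\\
\hline
$\BB^n$ & $(n+1)\ell$ & $(1-\ell)^{-1}$ & $1+\ell$ & $n+1$\\
\hline
$\cD_n$ & $n\ell$ & $(1-\ell^2)^{-1}$ & $1$ & $\lfloor n/2\rfloor+1$\\
\hline
\end{tabular}
\end{table}
\end{example}

\subsection{Two uniformization questions}
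The {\em $\chi_y$-genus} of $X$ is $\chi_y(X)=\sum_p\chi(X,\Omega^p)\,y^p$. By a formula of Libgober and Wood \cite{LW}, recalled in Proposition \ref{supertrace}, it determines the Chern numbers $c_n$ and $c_1c_{n-1}$.

\subsubsection{Fake projective spaces}
Suppose that $X$ has the Betti numbers of $\PP^n$. Then it also has the Hodge numbers of $\PP^n$. So $X$ is projective, and for any ample class $x$ we have
\begin{equation}\label{fake}
H^*(X,\Q)=\Q[x]/(x^{n+1}),\qquad \chi_y(X)=\chi_y(\PP^n).
\end{equation}
In particular $c_1c_{n-1}\neq0$, so $K$ or $-K$ is ample. We call $X$ a {\em fake projective space} if $K$ is ample.

\begin{question}\label{q-fake}
Is every fake projective space a ball quotient?
\end{question}

There are no fake projective spaces of dimension three. In dimension four, Yeung \cite{Ye} has shown that the answer is yes unless $K^4=225$. For $n\leq6$ the answer is yes if $X$ has the integral cohomology ring of $\PP^n$ \cite{LW, De}. These results are obtained by solving the Riemann--Roch equations for the Chern numbers, one dimension at a time. In dimension seven this method gives only partial results \cite{De}.

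\subsubsection{K\"ahler hyperbolic manifolds}
Following Gromov \cite{Gro}, $X$ is {\em K\"ahler hyperbolic} if some K\"ahler form has a bounded primitive on the universal cover. For such $X$, Li \cite[Theorem 2.1]{Li} deduced from Gromov's work that
\begin{equation}\label{li}
c_n(\Omega)\geq n+1,\qquad\text{with equality if and only if}\quad \chi_y(X)=(-1)^n\chi_y(\PP^n).
\end{equation}
Ball quotients with $\chi(X,\cO_X)=(-1)^n$ attain equality. The converse is left open in \cite[Remark 2.2]{Li}.

\begin{question}\label{q-li}
Is a K\"ahler hyperbolic manifold with $c_n(\Omega)=n+1$ a ball quotient?
\end{question}

\subsection{Main results}

\subsubsection{Chern number inequalities}
For $0\leq j\leq k\leq n$, define positive integers
\begin{equation}\label{weights}
w_{k,j}:=\sum_{\substack{j\leq i\leq k\\ i\equiv j\ ({\rm mod}\ 2)}}\binom{n-i}{k-i}.
\end{equation}
We will use the special values
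\begin{equation}\label{weights-top}
w_{n,j}=\Big\lfloor\frac{n-j}{2}\Big\rfloor+1,\qquad
w_{n-1,j}=\Big\lfloor\frac{(n-j+1)^2}{4}\Big\rfloor .
\end{equation}

\begin{theorem}\label{thm-ineq}
Let $X$ carry an ample variation of K3 type. Then for $1\leq k\leq n$,
\begin{equation}\label{main-ineq}
c_k(\Omega)\,\ell^{n-k}\ \geq\ w_{k,0}\,\ell^n+w_{k,1}\,(K-n\ell)\,\ell^{n-1}\ \geq\ w_{k,0}\,\ell^n .
\end{equation}
In particular, $(-1)^n\chi_{\rm top}(X)\geq(\lfloor n/2\rfloor+1)\,\ell^n$. If the two outer terms of \eqref{main-ineq} are equal for one $k$, then they are equal for all $k$, and the universal cover of $X$ is $\cD_n$.
\end{theorem}

By Example \ref{ex-models}, the first inequality is attained by both models, and the second by the type IV model.

The case $k=1$ is an inequality of Arakelov type. For such inequalities and their equality cases, see Eyssidieux \cite{Ey} and M\"uller-Stach, Viehweg and Zuo \cite{MVZ}. The sign of the Euler characteristic is known under much weaker assumptions, by the work of Arapura and Wang \cite{AW} and of Deng and Wang \cite{DW}. Euler characteristics of perverse sheaves on ball quotients are studied by Akdenizli and Memariansorkhabi \cite{AM}. For our applications we need the exact constants in \eqref{main-ineq}.

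\subsubsection{Manifolds with the $\chi_y$-genus of $\PP^n$}

\begin{theorem}\label{thm-genus}
Let $X$ carry an ample variation of K3 type, and suppose that $\chi_y(X)=\varepsilon\,\chi_y(\PP^n)$ with $\varepsilon=\pm1$. Then $\varepsilon=(-1)^n$, and one of the following holds:
\begin{enumerate}
\item the universal cover of $X$ is $\BB^n$, with $K=(n+1)\ell$ and $\ell^n=1$;
\item $n$ is odd and the universal cover of $X$ is $\cD_n$, with $K=n\ell$ and $\ell^n=2$.
\end{enumerate}
\end{theorem}

There is no assumption on the Picard number, and no Arakelov equality is assumed.

\begin{corollary}\label{cor-li}
Let $X$ be a K\"ahler hyperbolic manifold with an ample variation of K3 type. Then $c_n(\Omega)=n+1$ if and only if both of the following hold:
\begin{enumerate}
\item $\chi(X,\cO_X)=(-1)^n$;
\item the universal cover of $X$ is $\BB^n$, or $n$ is odd and it is $\cD_n$.
\end{enumerate}
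\end{corollary}

\subsubsection{Uniformization of fake projective spaces}
A representation in a linear Lie group is called {\em unbounded} if its image is not relatively compact. It is called {\em semisimple} if the underlying complex linear representation is completely reducible.

\begin{theorem}\label{thm-fake}
Let $X$ be a compact K\"ahler manifold with the Betti numbers of $\PP^n$, where $n\geq3$. Assume one of the following conditions:
\begin{enumerate}
\item $\pi_1(X)$ has an unbounded semisimple representation in ${\rm O}(m,2)$, ${\rm U}(m,1)$ or ${\rm Sp}(m,1)$ for some $m\geq1$;
\item $n$ is even and $X$ carries a non-unitary variation of rank at most $n+1$.
\end{enumerate}
Then $n$ is even and $X$ is a ball quotient.
\end{theorem}

\begin{remark}
We do not answer Questions \ref{q-fake} and \ref{q-li} without a hypothesis on the fundamental group. Our proof uses the integrality of $\ell$, so it does not apply to representations in ${\rm PU}(m,1)$ that have no lift to ${\rm U}(m,1)$. We also do not decide whether case (2) of Theorem \ref{thm-genus} occurs.
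\end{remark}

\medskip
\paragraph*{\bf Plan of the paper}
In Section \ref{sec-polar}, we show that the polar classes are nonnegative and prove Theorem \ref{thm-ineq}. In Section \ref{sec-genus}, we combine this with the supertrace formula to prove Theorem \ref{thm-genus} and Corollary \ref{cor-li}. In Section \ref{sec-fake}, we construct an ample variation of K3 type under each hypothesis of Theorem \ref{thm-fake}. The appendix contains a proof of the supertrace formula.

\section{Polar classes and Chern number inequalities}\label{sec-polar}

\subsection{Properties of variations}
Duals and pullbacks of variations are variations. We use the following standard facts about a variation $V$ on a compact K\"ahler manifold.
\begin{enumerate}
\item[(H1)] Since $V$ is flat, $\prod_pc(V^p)=1$.
\item[(H2)] (Griffiths \cite{Gri}.) Let $E$ be the nonzero Hodge bundle of largest index. Its curvature satisfies $\langle\Theta(t,\bar t)v,v\rangle=|\theta_tv|^2$ for $t\in T$ and $v\in E$. In particular, $E$ is nef.
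\item[(H3)] (Simpson \cite[Section 3]{S1}.) A saturated $\theta$-invariant subsheaf of $V$ has degree at most zero with respect to any K\"ahler class. If its degree is zero, then it is a subbundle, and its orthogonal complement is holomorphic and $\theta$-invariant. Both summands are then harmonic bundles.
\end{enumerate}

In the rest of this section, $V$ is an ample variation of K3 type and $m=\rk W$. The Higgs field gives a map $T\otimes L\to W$. We denote its transpose by
$$\varphi:W^\vee\longrightarrow\Omega\otimes L^{-1}.$$
Up to sign, $\varphi$ is the restriction to $W^\vee$ of the Higgs field of $V^\vee$.

\begin{lemma}\label{lem-rank}
For each $r\geq0$, the locus $X_r=\{x\in X\mid\rk\varphi_x\leq r\}$ has dimension at most $r$. In particular, $\varphi$ has generic rank $n$, and $m\geq n$.
\end{lemma}

\begin{proof}
By (H2), the class $\ell$ is represented by a semipositive $(1,1)$-form $\omega_L$ whose rank at $x$ is $\rk\varphi_x$. Let $Y\subset X_r$ be an irreducible subvariety of dimension $d$. Since $L$ is ample, $\int_Y\omega_L^d>0$. Hence $d\leq r$.
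\end{proof}

\subsection{Positivity of the polar classes}
The next argument is modelled on the description of the polar classes of a projective variety through its conormal variety; see \cite{Pi}. The positivity comes from the seminegativity of the kernel of a Higgs field \cite{S1, Zuo}.

\begin{proposition}\label{prop-positive}
Let $1\leq j\leq n$.
\begin{enumerate}
\item For nef divisor classes $h_1,\dots,h_{n-j}$, we have $\delta_j\,h_1\cdots h_{n-j}\geq0$. In particular, $d_j\geq0$.
\item If $d_j=0$, then $\delta_j\,h_1\cdots h_{n-j}=0$ for all divisor classes $h_1,\dots,h_{n-j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi:P\to X$ be the bundle of lines in $W^\vee$. It is smooth of dimension $n+m-1$. Let $\cO(-1)\subset\pi^*W^\vee$ be the tautological line bundle, and put $\xi=c_1(\cO(1))$. The restriction of $\pi^*\varphi$ to $\cO(-1)$ is a section of the rank $n$ bundle $\pi^*(\Omega\otimes L^{-1})\otimes\cO(1)$. Let $Z\subset P$ be its zero scheme.

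Over $X_r\setminus X_{r-1}$, the fibres of $Z\to X$ are projective spaces of dimension $m-r-1$. So $\dim Z\leq m-1$ by Lemma \ref{lem-rank}. Thus $Z$ is empty or has pure codimension $n$, and its fundamental cycle is an effective cycle of class
$$[Z]=\sum_{i=0}^n\pi^*c_i(\Omega\otimes L^{-1})\,\xi^{n-i}.$$
By \cite[Sections 3.1 and 3.2]{Fu}, the class $\pi_*\xi^{m-1+i}$ is the component of $c(W^\vee)^{-1}$ in $H^{2i}(X,\Q)$. Since $m\geq n$ and $j\geq1$, the integer $m-1-n+j$ is nonnegative, and we obtain
\begin{equation}\label{push}
\delta_j=\pi_*\big(\xi^{\,m-1-n+j}\cdot[Z]\big).
\end{equation}

We claim that $\xi$ is nef on $Z$. Let $g:C\to Z$ be a morphism from a smooth projective curve, and put $f=\pi\circ g$. Then $g^*\cO(-1)$ is a line subbundle of the variation $f^*V^\vee$. By the definition of $Z$, it is killed by $f^*\varphi$, and hence by the Higgs field of $f^*V^\vee$. So its degree is at most zero by (H3). This proves the claim.

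A product of nef classes has nonnegative degree on an effective cycle. Part (1) now follows from \eqref{push}.

For (2), we may assume by multilinearity that each $h_i$ is ample. Choose $a>0$ such that every $a\ell-h_i$ is ample. Applying (1) repeatedly gives
$$0\leq\delta_j\,h_1\cdots h_{n-j}\leq a^{n-j}d_j=0.\qedhere$$
\end{proof}

\subsection{Vanishing of the first polar degree}
A {\em holomorphic conformal structure} is an everywhere nondegenerate holomorphic symmetric form on $T$ with values in a line bundle. Kobayashi and Ochiai \cite{KO} proved that a compact K\"ahler--Einstein $n$-fold with negative Ricci curvature and a holomorphic conformal structure is covered by $\cD_n$.

\begin{proposition}\label{prop-quadric}
If $d_1=0$, then $\delta=1$ and the universal cover of $X$ is $\cD_n$.
\end{proposition}

\begin{proof}
We compute degrees with respect to $\ell$. Let $\cK$ and $\cI$ be the kernel and the image of $\varphi$. The sheaf $\cK$ is saturated in $V^\vee$ and is killed by the Higgs field. The sheaf $\cI$ has rank $n$ by Lemma \ref{lem-rank}. Since $c_1(W)=0$, (H3) gives
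$$0=d_1=\deg(\Omega\otimes L^{-1})\geq\deg\cI=-\deg\cK\geq0 .$$
So all these degrees vanish. By (H3) again, $\cK$ is a flat orthogonal direct summand of $V^\vee$. In particular $c(\cK)=1$, and $\cI\cong W^\vee/\cK$ is locally free.

The determinant of the inclusion $\cI\to\Omega\otimes L^{-1}$ is a nonzero section of a line bundle of degree zero, so it vanishes nowhere. Thus $\varphi$ is surjective and $c(\Omega\otimes L^{-1})=c(W^\vee)$. This says that $\delta=1$. In particular, $K=n\ell$ is ample.

Since $\cK\subset W^\vee$, its orthogonal complement in $V^\vee$ is graded. Replace $V$ by the dual of this complement. The new variation is of K3 type and has the same $L$, and now $T\otimes L\to W$ is an isomorphism.

The dual variation $V^\vee$ is also ample of K3 type, because $c_1((V^0)^\vee)=\ell$. By Lemma \ref{lem-rank}, its Higgs map $T\otimes(V^0)^\vee\to W^\vee$ has generic rank $n$. The source and the target both have rank $n$ and degree zero, so this map is an isomorphism too. Therefore the form
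$$T\otimes T\longrightarrow\Hom(L,V^0),\qquad s\otimes t\longmapsto\theta_s\theta_t|_L$$
is everywhere nondegenerate. It is symmetric because $\theta\wedge\theta=0$.

As $K$ is ample, $X$ has a K\"ahler--Einstein metric of negative Ricci curvature, by the theorem of Aubin and Yau. The result of Kobayashi and Ochiai applies.
\end{proof}

\subsection{A proof of Theorem \ref{thm-ineq}}
By \eqref{polar}, we have
$$c_i(\Omega\otimes L^{-1})=\delta_i+\delta_{i-2}\,\ell^2+\delta_{i-4}\,\ell^4+\cdots .$$
Twisting by $L$ and using \eqref{weights}, we find
\begin{equation}\label{chern-polar}
c_k(\Omega)=\sum_{i=0}^k\binom{n-i}{k-i}c_i(\Omega\otimes L^{-1})\,\ell^{k-i}=\sum_{j=0}^kw_{k,j}\,\delta_j\,\ell^{k-j}.
\end{equation}
Hence $c_k(\Omega)\,\ell^{n-k}=\sum_{j\leq k}w_{k,j}d_j$, and \eqref{main-ineq} follows from Proposition \ref{prop-positive}. If the outer terms of \eqref{main-ineq} agree for some $k\geq1$, then $d_1=0$. The last assertion then follows from Proposition \ref{prop-quadric}. \qed

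\section{The supertrace formula and uniformization}\label{sec-genus}

\subsection{Two Chern numbers}
Let $\mu$ be the operator on $H^*(X,\C)$ that acts on $H^q(X,\Omega^p)$ by the scalar $p-n/2$. We write $\Str$ for the trace on even cohomology minus the trace on odd cohomology.

\begin{proposition}[Libgober--Wood \cite{LW}]\label{supertrace}
We have
$$\Str(1)=c_n(T),\qquad \Str(\mu^2)=\frac n{12}\,c_n(T)+\frac16\,c_1(T)\,c_{n-1}(T).$$
\end{proposition}

A proof is given in Appendix \ref{sec-appendix}. Both supertraces are linear functions of $\chi_y(X)$. So if $\chi_y(X)=\varepsilon\chi_y(\PP^n)$, a comparison with $\PP^n$ gives
\begin{equation}\label{two-numbers}
c_n(\Omega)=(-1)^n\varepsilon\,(n+1),\qquad K\,c_{n-1}(\Omega)=(-1)^n\varepsilon\,(n+1)\binom{n+1}2 .
\end{equation}

We also use Yau's criterion \cite{Yau}. It states that the universal cover of $X$ is $\BB^n$ if $K$ is ample and
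\begin{equation}\label{yau}
2(n+1)\,c_2(\Omega)\,K^{n-2}=n\,K^n .
\end{equation}

\subsection{A proof of Theorem \ref{thm-genus}}
By Theorem \ref{thm-ineq}, $c_n(\Omega)$ is positive. So $\varepsilon=(-1)^n$ by \eqref{two-numbers}. Using \eqref{chern-polar} and \eqref{weights-top}, the first equation of \eqref{two-numbers} becomes
\begin{equation}\label{budget}
\Big(\Big\lfloor\frac n2\Big\rfloor+1\Big)d_0+\Big\lceil\frac n2\Big\rceil d_1+\sum_{j=2}^nw_{n,j}\,d_j=n+1 .
\end{equation}
The $d_j$ are nonnegative integers, and $d_0=\ell^n\geq1$. There are two cases.

\subsubsection{The case $d_1=0$}
By Proposition \ref{prop-quadric}, the universal cover is $\cD_n$ and $\delta=1$. So $K=n\ell$, and \eqref{budget} reads
$$(\lfloor n/2\rfloor+1)\,\ell^n=n+1 .$$
If $n$ were even, this would give $1<\ell^n<2$, which is impossible. Hence $n$ is odd and $\ell^n=2$. This is case (2) of the theorem.

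\subsubsection{The case $d_1\geq1$}
The first two coefficients in \eqref{budget} add up to $n+1$. Therefore
$$d_0=d_1=1,\qquad d_j=0\quad\text{for }j\geq2 .$$
We next use the second equation of \eqref{two-numbers} to show that $\delta_1=\ell$. Put $a=w_{n-1,0}$ and $b=w_{n-1,1}$. By \eqref{weights-top}, we have $b=\lfloor n^2/4\rfloor>0$ and $a+b=\binom{n+1}2$. By Proposition \ref{prop-positive}(2), the classes $\delta_j$ with $j\geq2$ do not contribute to $K\,c_{n-1}(\Omega)$. So \eqref{chern-polar} gives
\begin{align*}
K\,c_{n-1}(\Omega)&=(n\ell+\delta_1)\,(a\,\ell^{n-1}+b\,\delta_1\ell^{n-2})\\
&=(n+1)\binom{n+1}2+b\,\big(\delta_1^2\,\ell^{n-2}-1\big).
\end{align*}
Comparing with \eqref{two-numbers}, we get $\delta_1^2\,\ell^{n-2}=1$. It follows that
$$(\delta_1-\ell)\,\ell^{n-1}=0,\qquad(\delta_1-\ell)^2\,\ell^{n-2}=0 .$$
By the Hodge index theorem, $\delta_1=\ell$. Thus $K=(n+1)\ell$ is ample. Finally,
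$$c_2(\Omega)\,\ell^{n-2}=w_{2,0}+w_{2,1}=\binom n2+1+(n-1)=\binom{n+1}2 .$$
Since $\ell^n=1$, this is \eqref{yau}. So the universal cover is $\BB^n$, which is case (1) of the theorem. \qed

\subsection{A proof of Corollary \ref{cor-li}}
If $c_n(\Omega)=n+1$, then $\chi_y(X)=(-1)^n\chi_y(\PP^n)$ by \eqref{li}. Setting $y=0$ gives (1), and Theorem \ref{thm-genus} gives (2).

Conversely, assume (1) and (2). Let $X_u$ be the compact dual of the universal cover. Hirzebruch's proportionality principle \cite[Section 22.3]{Hi} gives $\chi_y(X)=\chi(X,\cO_X)\,\chi_y(X_u)$. Here $X_u$ is $\PP^n$ or an odd-dimensional quadric, so $\chi_y(X_u)=\chi_y(\PP^n)$. Setting $y=-1$ gives $c_n(\Omega)=n+1$. \qed

\section{Harmonic bundles and fake projective spaces}\label{sec-fake}

We will use the following observation several times. Suppose that $b_2(X)=1$, and let $\omega$ be a closed semipositive $(1,1)$-form that is not identically zero. Then $\omega$ has positive degree with respect to a K\"ahler class, so $[\omega]$ is a positive multiple of that class.

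\subsection{Representations in ${\rm O}(m,2)$ and ${\rm Sp}(m,1)$}
The results of this subsection follow the method of Sampson \cite{Sa} and of Carlson and Toledo \cite{CT}, who study harmonic maps through abelian subspaces of the Lie algebra. The quaternionic case is essentially contained in \cite{CT}. We give a proof that treats both groups together.

Let $H$ and $W$ be complex vector spaces with nondegenerate bilinear forms $B$, both symmetric or both skew-symmetric. For $A\in\Hom(H,W)$, define $A^\dagger\in\Hom(W,H)$ by $B(Ah,w)=B(h,A^\dagger w)$. We use the same notation for endomorphisms of $H$.

\begin{lemma}\label{lem-abelian}
Suppose that $\dim H=2$. Let $\mathfrak a\subset\Hom(H,W)$ be a subspace of dimension at least three such that
\begin{equation}\label{commute}
A_1A_2^\dagger=A_2A_1^\dagger\qquad\text{for all }A_1,A_2\in\mathfrak a .
\end{equation}
Then there is a line $M\subset H$ such that $\ker A=\im A^\dagger=M$ for all nonzero $A\in\mathfrak a$.
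\end{lemma}

\begin{proof}
Suppose that some $A_0\in\mathfrak a$ is injective. Then $A_0^\dagger$ is surjective, and for all $A\in\mathfrak a$ we have
$$\im A=\im(AA_0^\dagger)=\im(A_0A^\dagger)\subset\im A_0 .$$
So $\mathfrak a=A_0\mathfrak b$ for a subspace $\mathfrak b\subset\End H$ that contains the identity and has the same dimension as $\mathfrak a$. Condition \eqref{commute} becomes $P_1P_2^\dagger=P_2P_1^\dagger$ for $P_1,P_2\in\mathfrak b$. Taking $P_2=1$ shows that $P_1=P_1^\dagger$. Hence the elements of $\mathfrak b$ commute. A space of commuting $2\times2$ matrices has dimension at most two, which is a contradiction.

Thus all elements of $\mathfrak a$ have rank at most one. In a linear space of such maps, the nonzero elements have a common image or a common kernel. A common image would give $\dim\mathfrak a\leq2$. So there is a nonzero $e\in H$ such that each $A\in\mathfrak a$ has the form
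$$Ah=B(h,e)\,w_A,\qquad A^\dagger w=B(w_A,w)\,e$$
for a vector $w_A\in W$. Now \eqref{commute} reads
$$B(e,e)\,B(w_{A_2},w)\,w_{A_1}=B(e,e)\,B(w_{A_1},w)\,w_{A_2}\qquad\text{for all }w\in W .$$
We can choose $w_{A_1}$ and $w_{A_2}$ linearly independent, so $B(e,e)=0$. The line $M=\C e$ has the required properties.
\end{proof}

\begin{proposition}\label{prop-rep}
Suppose that $n\geq3$ and $b_2(X)=1$. Let $G$ be ${\rm O}(m,2)$ or ${\rm Sp}(m,1)$. Then every unbounded semisimple representation $\rho:\pi_1(X)\to G$ is the monodromy of an ample variation of K3 type.
\end{proposition}

\begin{proof}
Let $V$ be the flat bundle given by $\rho$ and the standard complex representation of $G$. It carries a flat nondegenerate bilinear form $B$, which is symmetric for ${\rm O}(m,2)$ and skew-symmetric for ${\rm Sp}(m,1)$.

By Corlette's theorem \cite{Co}, there is a $\rho$-equivariant harmonic map from the universal cover of $X$ to the symmetric space of $G$. By the Siu--Sampson theorem \cite{Sa}, it makes $V$ a harmonic bundle as in \eqref{harmonic}. The harmonic map reduces the structure group to ${\rm O}(m)\times{\rm O}(2)$ or to ${\rm Sp}(m)\times{\rm Sp}(1)$. So we have a decomposition
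$$V=W\oplus H,\qquad\rk H=2,$$
which is orthogonal for the metric and for $B$. The connection $D$ preserves $W$, $H$ and $B$. Each $\theta_t$ exchanges $W$ and $H$, and is skew for $B$. Writing $A_t=\theta_t|_H$, we have $\theta_t|_W=-A_t^\dagger$.

Since $\rho$ is unbounded, $\theta\neq0$. The form $\omega=\sqrt{-1}\,{\rm tr}(\theta\wedge\theta^*)$ is semipositive and nonzero, and it is closed because $D\theta=0$. Hence $\int_X\omega^n>0$. So the map $t\mapsto A_t$ is injective at some point, and therefore on the complement $X^\circ$ of a proper analytic subset.

The equation $\theta\wedge\theta=0$ gives $A_sA_t^\dagger=A_tA_s^\dagger$. By Lemma \ref{lem-abelian}, the common kernel of the maps $A_t$ is a holomorphic line subbundle $M\subset H|_{X^\circ}$, and
\begin{equation}\label{flag}
\theta(M)=0,\qquad\theta(W)\subset M\otimes\Omega .
\end{equation}

We claim that $M$ is $D$-parallel. Let $e$ be a local generator of $M$. Write $A=w\otimes\lambda$, where $\lambda$ is a local section of $H^\vee$ with kernel $M$, and $w$ is a $W$-valued $(1,0)$-form that is injective on $T$. Differentiating $Ae=0$ and using $DA=0$, we get
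$$w\wedge\lambda(De)=0 .$$
At each point, $w$ has at least two linearly independent components. So the one-form $\lambda(De)$ vanishes, which proves the claim.

The orthogonal projection of $H$ onto $M$ is therefore $D$-parallel on $X^\circ$. In particular, it is a bounded holomorphic section of $\End H$. By the Riemann extension theorem it extends to $X$, and by continuity the extension is a parallel orthogonal projection of rank one. So $H=L\oplus M$ on all of $X$, with orthogonal $D$-parallel summands, and \eqref{flag} holds everywhere.

Thus $V^2=L$, $V^1=W$, $V^0=M$ is a variation. The form $B$ identifies $W$ with $W^\vee$, so $c_1(W)=0$ and the variation is of K3 type. Since $\theta|_L\neq0$, the curvature of $L$ is semipositive and nonzero by (H2). As $b_2(X)=1$, the bundle $L$ is ample.
\end{proof}

\subsection{Variations of rank at most $n+1$}
The next argument adapts Tango's study of morphisms from projective spaces to Grassmannians \cite{Ta}. For surfaces, Chern classes of Hodge bundles were used in a similar way by Klingler \cite{Kl}.

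\begin{proposition}\label{prop-small}
Suppose that $n$ is even, that $X$ has the Betti numbers of $\PP^n$, and that $X$ carries a non-unitary variation of rank at most $n+1$. Then $X$ carries an ample variation of K3 type.
\end{proposition}

\begin{proof}
Let $V$ be the given variation. A Hodge bundle on which both $\theta$ and $\theta^*$ vanish is a direct summand, and we discard all such bundles. Then the Higgs field is nonzero on the top Hodge bundle of $V$, and also on that of $V^\vee$. At least two Hodge bundles remain, so each has rank at most $n$.

By \eqref{fake}, we can write $c(V^p)=P_p(x)$ for a unique $P_p\in\Q[t]$ of degree at most $\rk V^p$. By (H1), there is $c\in\Q$ such that
\begin{equation}\label{product}
\prod_pP_p(t)=1+c\,t^{n+1}.
\end{equation}
By (H2), the first Chern class of the top Hodge bundle is a positive multiple of $x$. So one of the factors is nonconstant, and $c\neq0$. It follows that $\rk V=n+1$ and that $\deg P_p=\rk V^p$ for all $p$.

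Passing to $V^\vee$ replaces $t$ by $-t$ in \eqref{product}. As $n+1$ is odd, we may assume that $c<0$. Let $E$ be the top Hodge bundle, let $P$ be its polynomial, and let $Q$ be the product of the other factors. Write $P=\prod_i(1+\alpha_it)$. All the $\alpha_i$ have absolute value $r=|c|^{1/(n+1)}$, and $a=\sum_i\alpha_i$ is a positive rational number. The number
$$\sum_i\alpha_i^{-1}=\sum_i\frac{\bar\alpha_i}{r^2}=\frac a{r^2}$$
is the ratio of two coefficients of $P$, so $r^2\in\Q$. Since $r^{n+1}\in\Q$ and $n$ is even, we get $r\in\Q$.

After replacing $x$ by $rx$, we have $PQ=1-t^{n+1}$. The coefficients of $P$ and $Q$ are now rational algebraic integers, so they are integers. We have
$$Q(-x)=c(E^\vee)^{-1},\qquad\deg Q\leq n .$$
The components of $c(E^\vee)^{-1}$ are direct images of powers of the tautological class on the bundle of rank one quotients of $E$. This class is nef by (H2). So $Q(-t)$ has nonnegative coefficients. Its constant term is $1$, and its linear coefficient is positive.

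The sum of these coefficients is $Q(-1)$, which divides $P(-1)Q(-1)=2$. Hence $Q(-t)=1+t$. So $V$ has exactly two Hodge bundles, and its Hodge numbers are $(n,1)$.

The variation $U=V^\vee$ has Hodge numbers $(1,n)$, and its top Hodge bundle is ample by (H2). Thus $U\oplus U^\vee$ is an ample variation of K3 type.
\end{proof}

\subsection{A proof of Theorem \ref{thm-fake}}
The group ${\rm U}(m,1)$ is a closed subgroup of ${\rm O}(2m,2)$. Under this inclusion, a representation $\rho$ becomes $\rho\oplus\bar\rho$, which is semisimple if $\rho$ is. So in case (1), Proposition \ref{prop-rep} gives an ample variation of K3 type on $X$. In case (2), Proposition \ref{prop-small} gives one.

By \eqref{fake}, Theorem \ref{thm-genus} applies with $\varepsilon=1$. Hence $n$ is even, and the universal cover of $X$ is $\BB^n$. \qed

\appendix

\section{The supertrace formula}\label{sec-appendix}
We include a proof of Proposition \ref{supertrace}; the result is due to Libgober and Wood \cite{LW}. Let $x_1,\dots,x_n$ be the Chern roots of $T$. The Hirzebruch--Riemann--Roch theorem gives
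$$\Str(e^{s\mu})=e^{-ns/2}\,\chi_{-e^s}(X)=\int_X\prod_{i=1}^n\frac{x_i\sinh\frac{x_i-s}2}{\sinh\frac{x_i}2}.$$
The $i$-th factor equals
$$x_i\cosh\frac s2-x_i\coth\frac{x_i}2\,\sinh\frac s2
=x_i\Big(1+\frac{s^2}8\Big)-s\Big(1+\frac{x_i^2}{12}+O(x_i^4)\Big)+O(s^3).$$
Setting $s=0$ gives $\Str(1)=c_n(T)$. The coefficient of $s^2$ gives
\begin{align*}
\frac12\Str(\mu^2)&=\frac n8\,c_n(T)+\frac1{12}\sum_{i\neq j}x_i^2\prod_{k\neq i,j}x_k\\
&=\frac n8\,c_n(T)+\frac1{12}\big(c_1(T)\,c_{n-1}(T)-n\,c_n(T)\big).
\end{align*}
This is the second formula. \qed

\begin{thebibliography}{MVZ}

\bibitem[AM]{AM} M. Akdenizli and S. Memariansorkhabi, {\em Euler characteristics of perverse sheaves on complex ball quotients}, arXiv:2611.31124.

\bibitem[AW]{AW} D. Arapura and B. Wang, {\em Perverse sheaves on varieties with large fundamental groups}, arXiv:2109.07887.

\bibitem[CT]{CT} J. Carlson and D. Toledo, {\em Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES 69 (1989), 173--201.

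\bibitem[Co]{Co} K. Corlette, {\em Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem[De]{De} O. Debarre, {\em Cohomological characterizations of the complex projective space}, arXiv:1512.04321.

\bibitem[DW]{DW} Y. Deng and B. Wang, {\em Linear Chern--Hopf--Thurston conjecture}, arXiv:2405.12012.

\bibitem[Ey]{Ey} P. Eyssidieux, {\em K\"ahler hyperbolicity and variations of Hodge structures}, New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. 264 (1999), 71--92.

\bibitem[Fu]{Fu} W. Fulton, {\em Intersection theory}, second edition, Springer, 1998.

\bibitem[Gri]{Gri} P. Griffiths, {\em Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[Gro]{Gro} M. Gromov, {\em K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem[Hi]{Hi} F. Hirzebruch, {\em Topological methods in algebraic geometry}, third edition, Springer, 1966.

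\bibitem[Kl]{Kl} B. Klingler, {\em Sur la rigidit\'e de certains groupes fondamentaux, l'arithm\'eticit\'e des r\'eseaux hyperboliques complexes, et les ``faux plans projectifs''}, Invent. Math. 153 (2003), 105--143.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, {\em Holomorphic structures modeled after hyperquadrics}, T\^ohoku Math. J. 34 (1982), 587--629.

\bibitem[Li]{Li} P. Li, {\em K\"ahler hyperbolic manifolds and Chern number inequalities}, Trans. Amer. Math. Soc. 372 (2019), 6853--6868; arXiv:1805.07877.

\bibitem[LW]{LW} A. Libgober and J. Wood, {\em Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990), 139--154.

\bibitem[MVZ]{MVZ} S. M\"uller-Stach, E. Viehweg and K. Zuo, {\em Relative proportionality for subvarieties of moduli spaces of K3 and abelian surfaces}, Pure Appl. Math. Q. 5 (2009), 1161--1199.

\bibitem[Mu]{Mum} D. Mumford, {\em An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

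\bibitem[Pi]{Pi} R. Piene, {\em Polar classes of singular varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 247--276.

\bibitem[PY]{PY} G. Prasad and S.-K. Yeung, {\em Arithmetic fake projective spaces and arithmetic fake Grassmannians}, Amer. J. Math. 131 (2009), 379--407.

\bibitem[Sa]{Sa} J. H. Sampson, {\em Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. 49 (1986), 125--134.

\bibitem[S1]{S1} C. Simpson, {\em Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem[S2]{S2} C. Simpson, {\em Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem[Ta]{Ta} H. Tango, {\em On morphisms from projective space $\PP^n$ to the Grassmann variety ${\rm Gr}(n,d)$}, J. Math. Kyoto Univ. 16 (1976), 201--207.

\bibitem[Ya]{Yau} S.-T. Yau, {\em Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. 74 (1977), 1798--1799.

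\bibitem[Ye]{Ye} S.-K. Yeung, {\em Uniformization of fake projective four spaces}, Acta Math. Vietnam. 35 (2010), 199--205.

\bibitem[Zu]{Zuo} K. Zuo, {\em On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000), 279--301.

\end{thebibliography}

\end{document}
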